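\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[all]{xy}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\bvr}{\mathfrak c^{\mathfrak{red}}}
\newcommand*{\qq}{\mathfrak q}
\newcommand*{\qbar}{\bar{\mathfrak q}}
\newcommand*{\jj}{\mathfrak j}
\newcommand*{\jbar}{\bar{\mathfrak j}}
\newcommand*{\ADir}{\mathsf P}
\newcommand*{\Dirac}{\mathsf D}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\RKK}{\textup{RKK}}
\newcommand*{\K}{\textup K}
\newcommand*{\Ktop}{\textup K^{\textup{top}}}
\newcommand*{\KX}{\textup{KX}}
\newcommand*{\EG}{\mathcal EG}
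\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Hilm}{\mathcal F}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Multc}{\mathcal M_{\textup c}}
\newcommand*{\Alm}{\mathcal D}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\dd}{\,\textup d}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\minotimes}{\mathbin{\otimes_{\textup{min}}}}
\newcommand*{\rcross}{\mathbin{\rtimes_{\textup r}}}
\newcommand*{\cross}{\mathbin\rtimes}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}

\title{Equivariant co-assembly and proper coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let \(G\) be an almost totally disconnected group with a \(G\)-compact
  universal proper \(G\)-space, and let \(\ADir\) be the source of its Dirac
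  morphism.  Emerson and Meyer identified the domain of the equivariant coarse
  co-assembly map with \(\KK^G_*(\C,\ADir)\), and the map itself with
  Kasparov's inflation map.  We prove their theorem, with arbitrary
  coefficients, without reducing to compact subgroups or decomposing \(\ADir\)
  into cells.  The inverse isomorphism comes from sending an almost invariant
  operator \(T\) over a proper algebra to its orbit \(g\mapsto g(T)\).
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the article~\cite{EM:Coassembly} by Heath Emerson and Ralf
Meyer, which continues their work \cite{EM:Dualizing,EM:Descent} on the stable
Higson corona.  We give a more direct proof of its main theorem.

Throughout, \(G\) is a second countable locally compact group that is almost
totally disconnected, meaning that its identity component is compact.  We
assume that it has a \(G\)-compact universal proper \(G\)-space \(X=\EG\).
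Let \(\Dirac\in\KK^G(\ADir,\C)\) be the Dirac morphism
of~\cite{Meyer-Nest:BC}.  For a separable \(G\)-\(C^*\)-algebra~\(B\), let
\(\bvr_G(\abs G,B)\) be the reduced stable Higson corona of~\(G\) with
coefficients~\(B\).  The theorem says that the square
\begin{equation}
  \label{eq:main}
  \begin{gathered}
    \xymatrix@C=3.5em{
      \Ktop_{*+1}\bigl(G,\bvr_G(\abs G,B)\bigr) \ar[r]^-{\mu^*} \ar[d]^{\Psi} &
      \KX^*_G(\abs G,B) \ar[d]^{\phi} \\
      \KK^G_*(\C,B\otimes\ADir) \ar[r]^-{p_X^*} &
      \RKK^G_*(X;\C,B\otimes\ADir)
    }
  \end{gathered}
\end{equation}
commutes and that its vertical maps are isomorphisms.  Here \(\mu^*\) is the
equivariant coarse co-assembly map and \(p_X^*\) is inflation.  The
map~\(\phi\) is the generalised Green--Julg isomorphism, so the main point is
the bijectivity of~\(\Psi\).

The proof in~\cite{EM:Coassembly} replaces~\(\ADir\) by a variable algebra and
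rests on two theorems of~\cite{EM:Descent}.  One settles the case of
\(C_0(G/H)\) for a compact subgroup~\(H\).  The other places~\(\ADir\) in the
thick triangulated subcategory generated by these algebras.  The square is
constructed through \(\sigma\)-\(C^*\)-algebras of functions on a Rips
complex.

We use none of this.  Our starting point is that over a \emph{proper}
algebra~\(E\), a Kasparov cycle is already a function of vanishing variation.
If \(T\) is a multiplier of~\(E\) that is invariant modulo~\(E\), and
\(\varphi\in C_0(X)\), then
\[
\norm{\varphi\cdot xk(T)-\varphi\cdot x(T)}
= \norm{x^{-1}(\varphi)\cdot(k(T)-T)} \to 0
\qquad\text{as \(x\to\infty\) in \(G\).}
\]
This identifies \(\KK^G_*(\C,E)\) with the equivariant \(\K\)-theory of an
ideal in the corona with coefficients~\(E\), by an isomorphism onto a full
hereditary subalgebra (Proposition~\ref{pro:proper}).  The Dirac morphism
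factors through one explicit proper algebra.  Naturality in the coefficients
then shows that~\(\Psi\) is bijective, without any induction.  The square
commutes because the restrictions of an operator to two orbits in~\(X\) are
compact perturbations of each other.

Several ingredients have earlier sources.  The correspondence between almost
invariance and vanishing variation is due to Emerson and
Meyer~\cite{EM:Descent}, for algebras induced from compact subgroups.  The
estimate above, together with compression by a cut-off projection, appears in
Shintaro Nishikawa's direct splitting method
\cite[\S\S2--3]{Nishikawa:Splitting}, where it serves a different purpose.
Lemma~\ref{lem:cycles} is an easy case of equivariant Paschke duality
(see~\cite{Thomsen:Duality}).  The proper algebra in Lemma~\ref{lem:KS} is a
version of the construction of Gennadi Kasparov and Georges
Skandalis~\cite{KS:Buildings}; see also~\cite{EM:Euler}.  Their algebra was
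applied to co-assembly in~\cite{EM:Characterization}, by induction over its
skeletal filtration, whereas we only use that it is proper and nuclear.  We
prove all these statements in the form needed.  The results that we quote are
listed in \S\ref{sec:KK} and~\S\ref{sec:Dirac}, and none of them involves
coarse geometry.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Kasparov theory and proper algebras}
\label{sec:KK}

A \emph{\(G\)-algebra} is a \(C^*\)-algebra, possibly non-separable, with a
continuous action of~\(G\).  We write \(\otimes\) for the maximal tensor
product and \(\cross\) for the full crossed product.  Both are exact and
commute with inductive limits.  Corollary~\ref{cor:retract} will show that
these choices do not affect~\eqref{eq:main}.  Let \(\Multc(E)\) be the algebra
of \(G\)-continuous multipliers of a \(G\)-algebra~\(E\).

We call \(E\) \emph{proper} if it is equipped with a non-degenerate
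equivariant homomorphism from \(C_0(X)\) to the centre of \(\Mult(E)\).  Then
\(E\cross G=E\rcross G\).  Fix a cut-off function \(c\in C_c(X)\), so that
\(c\ge0\) and \(\int_G g(c)^2\dd g=1\).

Let \(\Comp_G\defeq\Comp(\ell^2\N\otimes L^2G)\).  We call \(E\)
\emph{\(G\)-stable} if it has the form \(E_0\otimes\Comp_G\).  In that case,
Fell absorption gives isomorphisms of \(G\)-Hilbert \(E\)-modules
\begin{equation}
  \label{eq:Fell}
  \Hils\otimes E\cong E
  \qquad\text{for all separable \(G\)-Hilbert spaces \(\Hils\neq0\).}
\end{equation}

Let \(\Delta\) be the modular function.  We let \(k\in G\) and
\(h\in C_c(G,E)\) act on the Hilbert module \(L^2(G,E)\) by
\[
(k\xi)(x)=\Delta(k)^{1/2}\,k\bigl(\xi(xk)\bigr),
\qquad
(h\xi)(x)=\int_G x^{-1}\bigl(h(g)\bigr)\,\xi(g^{-1}x)\dd g.
\]
The second formula is the \emph{regular representation} of \(E\cross G\).  It
takes values in the \(G\)-invariant operators.

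We use the following standard results.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K:universal} Let \(F\) be a functor from separable \(G\)-algebras
  to an additive category.  Suppose that \(F\) is split exact and
  \emph{stable}, that is, it inverts the corner embeddings
  \(C\otimes\Comp(\Hils_1)\to C\otimes\Comp(\Hils_1\oplus\Hils_2)\) for
  non-zero separable \(G\)-Hilbert spaces~\(\Hils_i\).  Then \(F\) factors
  uniquely through \(\KK^G\) \cite{Thomsen:Universal,Meyer:KKG}; homotopy
  invariance is automatic by~\cite{Higson:Stable}
  (see~\cite{Meyer:Categorical}).  Applied to the category of arrows, this
  shows that natural transformations between such functors are natural
  on~\(\KK^G\).

\item\label{K:homotopy} For separable~\(E\), the equivalence relation on
  cycles for \(\KK^G_*(\C,E)\) is generated by unitary equivalence, operator
  homotopy and addition of degenerate cycles
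  \cite{Skandalis:Remarks,Baaj-Skandalis}.

\item\label{K:stabilisation} If \(E\) is separable and proper and \(\Hilm\) is
  a countably generated \(G\)-Hilbert \(E\)-module, then
  \(\Hilm\oplus L^2(G,E)^\infty\cong L^2(G,E)^\infty\) equivariantly
  \cite[Corollaire~6.22]{Tu:Novikov}.

\item\label{K:Green-Julg} For separable~\(E\), tensoring with the regular
  representation on \(L^2\bigl(G,C_0(X,E)\bigr)\) gives the generalised
  Green--Julg isomorphism
  \[
  \phi\colon \K_*(C_0(X,E)\cross G)\xrightarrow{\cong}\RKK^G_*(X;\C,E)
  \]
  (see \cite[Theorem~5.4]{KS:Bolic} and~\cite{EM:Representable}).
\end{enumerate}

\subsection{The Dirac morphism}
\label{sec:Dirac}

We need two properties of \(\Dirac\in\KK^G(\ADir,\C)\), both from
\cite[\S7]{Meyer-Nest:BC}.  Let \(C\) be a separable \(G\)-algebra.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D:inflation} The map
  \(p_X^*\colon\KK^G(\ADir,C)\to\RKK^G(X;\ADir,C)\) is bijective.
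\item\label{D:proper} If \(C\) is proper, then
  \(1_C\otimes\Dirac\in\KK^G(C\minotimes\ADir,C)\) is invertible.
\end{enumerate}
As in~\cite{EM:Coassembly}, the group \(\Ktop_*(G,C)\) is
\(\K_*\bigl((C\minotimes\ADir)\rcross G\bigr)\) for any \(G\)-algebra~\(C\).

\begin{lemma}
  \label{lem:KS}
  There are a separable, nuclear, proper \(G\)-algebra~\(A\) and a class
  \(d\in\KK^G(A,\C)\) such that \(p_X^*(d)\) has a right inverse.
\end{lemma}

\begin{proof}
  The stabiliser of a point \(y\in X\) is compact, so it lies in a compact open
  subgroup~\(H\).  By properness, \(Hy\) has an \(H\)-invariant open
  neighbourhood~\(V\) with \(gV\cap V=\emptyset\) for \(g\notin H\).  Thus
  \(GV\) maps equivariantly to~\(G/H\).  Since \(X/G\) is compact, we get a
  cover of~\(X\) by invariant open sets \(U_0,\dots,U_n\) with continuous
  equivariant maps \(s_i\colon U_i\to S_i\) to countable discrete proper
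  \(G\)-spaces.  Repeating one set if necessary, we make \(n\) even.

  Let \(\Hils_i\defeq\C\oplus\ell^2S_i\) and
  \(\Hils\defeq\Hils_0\otimes\dots\otimes\Hils_n\), and embed \(C_0(S_i)\) in
  \(\Comp(\Hils_i)\) as diagonal operators.  Let
  \(W\defeq\{t\in\R^{n+1}\mid\sum t_i=1\}\), with the trivial action.  Define
  \[
  A\defeq\Bigl\{a\in C_0\bigl(W,\Comp(\Hils)\bigr) \Bigm|
  a(t)\in\textstyle\bigotimes_i A_i(t_i)\Bigr\},
  \qquad
  A_i(r)\defeq
  \begin{cases}
    C_0(S_i)& r>0,\\
    \Comp(\Hils_i)& r\le0.
  \end{cases}
  \]
  This algebra is of type~I, hence nuclear.  Let \(d\) be the inclusion of~\(A\)
  into \(C_0(W,\Comp(\Hils))\), followed by Morita equivalence and Bott
  periodicity for \(W\cong\R^n\).

  To see that \(A\) is proper, let \(S\defeq\bigsqcup S_i\).  For
  \(s\in S_i\), let \(q_s\) be the projection onto~\(\delta_s\) in the \(i\)th
  tensor factor of~\(\Hils\).  Write \(r^+\defeq\max(r,0)\).  The functions
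  \(t\mapsto t_i^+q_s/\sum_j t_j^+\) are positive central multipliers
  of~\(A\).  They are permuted by~\(G\), and their sum converges strictly
  to~\(1\).  So they define a continuous equivariant map from \(\Prim A\) to
  \[
  \bigl\{\nu\in[0,1]^S \bigm| 1/2<\textstyle\sum_{s\in S}\nu_s\le1\bigr\}.
  \]
  This \(G\)-space is locally compact.  It is proper because each~\(\nu\)
  gives mass greater than~\(1/2\) to some finite set, and any two such sets
  meet.  Hence it maps equivariantly to~\(X\), and \(A\) is proper by the
  Dauns--Hofmann Theorem.

  Choose an invariant partition of unity \((\lambda_i)\) on~\(X\), and
  invariant continuous functions \(\chi_i\colon X\to[0,1]\) supported in~\(U_i\)
  with \(\chi_i=1\) on \(\supp\lambda_i\).  Put
  \[
  b(y)\defeq\bigl((n+2)\lambda_i(y)-1\bigr)_i\in W,
  \qquad
  v(y)\defeq\bigotimes_i
  \bigl(\sqrt{1-\chi_i(y)}\oplus\sqrt{\chi_i(y)}\,\delta_{s_i(y)}\bigr).
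  \]
  Then \(v\colon X\to\Hils\) is a continuous equivariant field of unit
  vectors.  Let \(p(y)\) be the projection onto \(\C v(y)\).  Let \(O\) be the
  open simplex \(\{w\in\R^{n+1}\mid\sum w_i=0,\ w_i<1\}\), and set
  \[
  \theta_y(f)(t)\defeq f\bigl(t-b(y)\bigr)\,p(y)
  \qquad\text{for \(f\in C_0(O)\), \(y\in X\), \(t\in W\).}
  \]
  If this is non-zero and \(t_i>0\), then \(b_i(y)>-1\), so \(\lambda_i(y)>0\)
  and \(\chi_i(y)=1\).  Hence \(\theta_y(f)\in A\), and the
  homomorphisms~\(\theta_y\) define \(\theta\in\RKK^G(X;C_0(O),A)\).

  The line bundle spanned by~\(v\) is equivariantly trivial.  So the image
  of~\(\theta\) in \(\RKK^G\bigl(X;C_0(O),C_0(W)\bigr)\) is given by
  \(f\mapsto f(\,\cdot-b(y))\).  A linear homotopy makes~\(b\) constant, and
  the inclusion of an open simplex in~\(W\) is a \(\KK\)-equivalence.
  Therefore \(p_X^*(d)\circ\theta\) is invertible.
\end{proof}

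We fix \(A\) and~\(d\) from now on.

\begin{corollary}
  \label{cor:retract}
  Let \(C\) be a \(G\)-algebra.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item The class \(d\otimes1_\ADir\) has a right inverse
    \(\sigma\in\KK^G(\ADir,A\otimes\ADir)\).
  \item We have \(\Ktop_*(G,C)\cong\K_*\bigl((C\otimes\ADir)\cross G\bigr)\)
    naturally, so \(\Ktop\) has long exact sequences for all extensions.  If
    \(C\) is separable, then \(C\otimes\ADir\to C\minotimes\ADir\) is a
    \(\KK^G\)-equivalence.
  \item If \(C\) is proper, then
    \(\Dirac_*\colon\K_*\bigl((C\otimes\ADir)\cross G\bigr)\to\K_*(C\cross G)\)
    is bijective.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The class \(p_X^*(d\otimes1_\ADir)\) has a right inverse, so
  \ref{D:inflation} gives~(a).  By~\ref{D:proper}, \(\ADir\) is therefore a
  retract of~\(A\) in~\(\KK^G\).  The quotient maps in~(b) become isomorphisms
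  if we replace~\(\ADir\) by the nuclear, proper algebra~\(A\).
  By~\ref{K:universal}, (b) follows on passing to the retract.  For
  separable~\(C\), (c) follows from (b) and~\ref{D:proper}.  In general, write
  \(C\) as the inductive limit of its separable invariant
  \(C_0(X)\)-subalgebras.
\end{proof}

\subsection{The corona and the co-assembly map}
\label{sec:corona}

Let \(Y\) be \(G\) or~\(X\).  We let \(G\) act on the left; inversion
translates this into the conventions of~\cite{EM:Coassembly}.  For a
\(G\)-algebra~\(E\), let \(\qbar(Y,E)\) be the \(G\)-algebra of bounded
norm-continuous functions \(f\colon Y\to\Mult(E)\) such that
\begin{itemize}
\item \(f\) is constant modulo~\(E\);
\item \(f\) has \emph{vanishing variation}:
  \(\sup_{y,y'\in K}\norm{f(gy)-f(gy')}\to0\) as \(g\to\infty\), for each
  compact \(K\subseteq Y\);
\item \(f\) is \(G\)-continuous for the action
  \((g\cdot f)(y)\defeq g\bigl(f(g^{-1}y)\bigr)\).
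\end{itemize}
Such an~\(f\) takes values in \(\Multc(E)\) because
\(g(f(y))=(g\cdot f)(gy)\).  Put
\[
\qq(Y,E)\defeq\qbar(Y,E)/C_0(Y,E).
\]
We omit~\(Y\) from the notation if \(Y=G\).  For a \(G\)-algebra~\(C\), the
pointwise tensor product gives a map
\(\qbar(Y,E)\otimes C\to\qbar(Y,E\otimes C)\).  It is the identity on
\(C_0(Y,E\otimes C)\) and induces
\[
m\colon\qq(Y,E)\otimes C\to\qq(Y,E\otimes C).
\]

For \(y\in X\), restriction to the orbit, \((o_yf)(g)\defeq f(gy)\), maps
\(\qbar(X,E)\) equivariantly to \(\qbar(E)\).  By vanishing variation, the
induced map \(\qq(X,E)\to\qq(E)\) is independent of~\(y\) and has the inverse
\(f\mapsto\int_G g(c)^2f(g)\dd g\).  We identify these two quotients.

Now fix a separable \(G\)-algebra~\(B\) and let \(D\defeq B\otimes\Comp_G\).
Since \(X\) is \(G\)-compact, the definitions in \cite[\S2.3]{EM:Coassembly}
read
\[
\bvr_G(\abs G,B)=\qq(D),
\qquad
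\KX^*_G(\abs G,B)=\Ktop_*\bigl(G,C_0(X,D)\bigr),
\]
and \(\mu^*\) is the boundary map in \(\Ktop\) of the extension
\(C_0(X,D)\into\qbar(X,D)\prto\qq(D)\).  We identify \(D\) with~\(B\)
in~\(\KK^G\).  The map~\(\phi\) in~\eqref{eq:main} is the
isomorphism~\ref{K:Green-Julg} for \(E=D\otimes\ADir\).

\section{Kasparov classes from extensions}
\label{sec:classes}

Let \(I\into Z\prto Z/I\) be an extension of \(G\)-algebras in which \(I\) is
separable and \(G\) acts trivially on~\(Z/I\).  Lift a unitary matrix over the
unitisation \((Z/I)^+\) to a matrix~\(T\) over~\(Z^+\).  Then
\(T\colon I^n\to I^n\) is an even equivariant Kasparov cycle.  A self-adjoint
lift~\(T\) of a projection gives an odd cycle \(2T-1\).  Two lifts are compact
perturbations of each other, and paths lift to operator homotopies.  So we get
a homomorphism
\[
\delta\colon\K_{*+1}(Z/I)\to\KK^G_*(\C,I).
\]
For the trivial group, this is the boundary map in \(\K\)-theory.  It is
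natural for morphisms of extensions \(f\colon(Z,I)\to(Z',I')\): the required
homotopy is \(f(T)\), acting on the module of paths in \((I')^n\) that start in
\(\bigl(\overline{f(I)I'}\bigr)^n\).

Let \(E\) and~\(C\) be separable \(G\)-algebras.  Right translation,
\(f\mapsto f(\,\cdot\,k)\), is a second action of~\(G\) on \(\qbar(E)\), which
commutes with the first.  By vanishing variation, it is continuous and becomes
trivial on \(\qq(E)\).  Letting it fix~\(C\), we obtain an action on the
extension
\begin{equation}
  \label{eq:extension}
  C_0(G,E\otimes C)\cross G\into(\qbar(E)\otimes C)\cross G
  \prto(\qq(E)\otimes C)\cross G
\end{equation}
that is trivial on the quotient.

The regular representation followed by evaluation at \(1\in G\) is a
representation~\(\pi\) of \(\qbar(E)\cross G\) on \(L^2(G,E)\).  Explicitly,
\begin{equation}
  \label{eq:pi}
  \bigl(\pi(h)\xi\bigr)(x)=\int_G x^{-1}\bigl(h(g)(x)\bigr)\,\xi(g^{-1}x)\dd g
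  \qquad\text{for \(h\in C_c\bigl(G,\qbar(E)\bigr)\).}
\end{equation}
It carries right translation to conjugation by the action of~\(G\) on
\(L^2(G,E)\).  On the ideal \(C_0(G,E)\cross G\), it is the usual isomorphism
onto \(\hat E\defeq\Comp\bigl(L^2(G,E)\bigr)\).

In particular, the ideal in~\eqref{eq:extension} is equivariantly Morita
equivalent to \(E\otimes C\), and \(\delta\) becomes a map
\[
\psi_{E,C}\colon\K_{*+1}\bigl((\qq(E)\otimes C)\cross G\bigr)
\to\KK^G_*(\C,E\otimes C).
\]
This is the construction of~\cite{EM:Coassembly}, and the map
in~\eqref{eq:main} is \(\Psi\defeq\psi_{D,\ADir}\).  By the naturality
of~\(\delta\) and~\ref{K:universal}, \(\psi_{E,C}\) is natural for
\(\KK^G\)-morphisms in~\(C\), and
\begin{equation}
  \label{eq:psi_m}
  \psi_{E\otimes C,C'}\circ m_*=\psi_{E,C\otimes C'}.
\end{equation}

\begin{lemma}
  \label{lem:square}
  The square~\eqref{eq:main} commutes.
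\end{lemma}

\begin{proof}
  Let \(E\defeq D\otimes\ADir\), and let \(\partial\) be the boundary map of
  \[
  C_0(X,E)\cross G\into\qbar(X,E)\cross G\prto\qq(E)\cross G.
  \]
  Then \(\mu^*=\partial\circ m_*\) and \(\Psi=\psi_{E,\C}\circ m_*\).  So it
  suffices to prove \(\phi\circ\partial=p_X^*\circ\psi_{E,\C}\).

  Put \(\pi_y\defeq\pi\circ(o_y\cross G)\) for \(y\in X\), and fix
  \(y_0\in X\).  On \(C_0(X,E)\cross G\), the family \((\pi_y)_{y\in X}\) is the
  regular representation.  Let \(T\) lift a unitary matrix~\(u\) over
  \((\qq(E)\cross G)^+\).  Then \(\phi\,\partial[u]\) is represented by the
  family \(y\mapsto\pi_y(T)\), and \(p_X^*\psi_{E,\C}[u]\) by the constant
  family \(\pi_{y_0}(T)\).

  For \(f\in\qbar(X,E)\), vanishing variation says that
  \(y\mapsto o_yf-o_{y_0}f\) is a continuous map \(X\to C_0(G,E)\).  By
  integration and uniform approximation, \(y\mapsto\pi_y(h)-\pi_{y_0}(h)\) is a
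  continuous map \(X\to\hat E\) for each \(h\in\qbar(X,E)\cross G\).  Hence the
  two families are compact perturbations of each other as cycles for
  \(\RKK^G\).  The same argument applies to lifts of projections.
\end{proof}

\section{Computation of \texorpdfstring{$\KK^G_*(\C,E)$ for proper $E$}{KKG(C,E) for proper E}}
\label{sec:proper}

In this section, \(E\) is separable, proper and \(G\)-stable.  Let
\[
\Alm(E)\defeq\{T\in\Multc(E)\mid g(T)-T\in E\text{ for all }g\in G\}.
\]

\begin{lemma}
  \label{lem:cycles}
  The map \(\delta\colon\K_{*+1}(\Alm(E)/E)\to\KK^G_*(\C,E)\) is bijective.
\end{lemma}

\begin{proof}
  By \ref{K:stabilisation} and~\eqref{eq:Fell}, \(\Hilm\oplus E\cong E\) for
  every countably generated \(G\)-Hilbert \(E\)-module~\(\Hilm\).  Using such
  isomorphisms, we send an even cycle \(T\colon\Hilm_+\to\Hilm_-\) to the
  unitary \(T\oplus1\) in \(\Alm(E)/E\), and an odd cycle \((\Hilm,T)\) to the
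  projection \(\frac12(1+T)\oplus0\).

  The algebra \(\Mult(E)^G\) of invariant multipliers admits infinite repeats,
  so its \(\K\)-theory vanishes.  Hence the resulting \(\K\)-theory class is
  independent of the chosen isomorphisms, and it is zero for degenerate cycles.
  It is additive and invariant under operator homotopy.  By~\ref{K:homotopy},
  we get a map on \(\KK^G_*(\C,E)\).  It is inverse to~\(\delta\) because both
  composites only add trivial summands.
\end{proof}

As constant functions \(G\to\Mult(E)\), the elements of \(C_0(X)\) map to the
centre of \(\qbar(E)\).  They generate an invariant ideal
\[
\jbar(E)\defeq\overline{C_0(X)\cdot\qbar(E)},
\]
which contains \(C_0(G,E)\).  Let \(\jj(E)\subseteq\qq(E)\) be its image.  Both
\(\jbar(E)\) and \(\jj(E)\) are proper.

\begin{proposition}
  \label{pro:proper}
  The following composite map is bijective:
  \[
  \Ktop_{*+1}\bigl(G,\jj(E)\bigr)\to\Ktop_{*+1}\bigl(G,\qq(E)\bigr)
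  \xrightarrow{\psi_{E,\ADir}}\KK^G_*(\C,E\otimes\ADir).
  \]
\end{proposition}

\begin{proof}
  Since \(\jj(E)\) and~\(E\) are proper, \(\Dirac\) identifies this map with
  the corresponding map \(\K_{*+1}(\jj(E)\cross G)\to\KK^G_*(\C,E)\), by
  Corollary~\ref{cor:retract} and~\ref{D:proper}.  By the naturality
  of~\(\delta\), the latter is
  \[
  \K_{*+1}(\jj(E)\cross G)\xrightarrow{\pi_*}
  \K_{*+1}(\Alm(\hat E)/\hat E)\xrightarrow{\delta}
  \KK^G_*(\C,\hat E)\cong\KK^G_*(\C,E).
  \]
  Lemma~\ref{lem:cycles} applies to \(\hat E=E\otimes\Comp(L^2G)\).  We claim
  that \(\pi\) maps \(\jbar(E)\cross G\) isomorphically onto a full hereditary
  subalgebra of \(\Alm(\hat E)\).  This property passes to the quotients
  by~\(\hat E\), so the claim makes \(\pi_*\) bijective as well.

  \emph{The map is injective.}  The translates of evaluation at~\(1\) separate
  the elements of \(\jbar(E)\).  So \(\pi\) is faithful on the reduced crossed
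  product, which equals the full one by properness.

  \emph{The range is hereditary.}  The homomorphism
  \(C_0(X)\cross G\to\jbar(E)\cross G\) is non-degenerate.  So it suffices to
  show that \(\pi(a)T\pi(b)^*\) lies in the range for all
  \(a,b\in C_c(G\times X)\) and \(T\in\Alm(\hat E)\).  Define an adjointable
  operator
  \[
  R_a\colon L^2(G,E)\to E,
  \qquad
  R_a\xi\defeq\int_G a(g)\,\xi(g^{-1})\dd g.
  \]
  For \(\xi\in C_c(G,E)\), its translates satisfy
  \begin{equation}
    \label{eq:R}
    x^{-1}(R_a)\,\xi
    =\Delta(x)^{1/2}\int_G x^{-1}\bigl(a(g)\bigr)\,\xi(g^{-1}x)\dd g
    =\Delta(x)^{1/2}\bigl(\pi(a)\xi\bigr)(x).
  \end{equation}
  They depend norm-continuously on~\(x\) because \(a\in C_c(G\times X)\).  Put
  \begin{equation}
    \label{eq:h}
    h(g)(x)\defeq\Delta(g)^{-1/2}\,R_a\;x(T)\;g(R_b)^*\in\Mult(E)
    \qquad\text{for \(g,x\in G\).}
  \end{equation}

  We check that \(h\in C_c\bigl(G,\jbar(E)\bigr)\).  Choose
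  \(\varphi\in C_c(X)\) with \(\varphi a=a\) and \(\varphi b=b\).  Let
  \(C_0(X)\) act on Hilbert \(E\)-modules through the centre of \(\Mult(E)\).
  This action commutes with all adjointable operators, and
  \(\varphi R_a=R_a\), \(\varphi R_b=R_b\).  The function \(h(g)\) is bounded,
  continuous and constant modulo~\(E\) because \(T\in\Alm(\hat E)\).  Moreover,
  \[
  \norm{h(g)(xk)-h(g)(x)}
  \le\Delta(g)^{-1/2}\norm{R_a}\,\norm{R_b}\,
  \norm{x^{-1}(\varphi)\cdot(k(T)-T)}.
  \]
  For \(k\) in a compact set, the elements \(k(T)-T\) form a compact subset
  of~\(\hat E\).  As \(x\to\infty\), the support of \(x^{-1}(\varphi)\) leaves
  every compact subset of~\(X\).  So \(h(g)\) has vanishing variation.  The
  formula
  \[
  \bigl(k\cdot h(g)\bigr)(x)=\Delta(g)^{-1/2}\,k(R_a)\;x(T)\;kg(R_b)^*
  \]
  shows that \(h(g)\) is \(G\)-continuous and depends continuously on~\(g\).
  Finally, \(h(g)=\varphi\cdot g(\varphi)\cdot h(g)\).  Thus \(h\) takes values
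  in \(\jbar(E)\) and has compact support.

  By~\eqref{eq:R}, the operator \(\pi(a)T\pi(b)^*\) has the integral kernel
  \[
  (x,z)\mapsto\Delta(xz)^{-1/2}\,x^{-1}(R_a)\;T\;z^{-1}(R_b)^*.
  \]
  Substituting \(g=xz^{-1}\) and \(\textup dg=\Delta(z)^{-1}\dd z\)
  in~\eqref{eq:pi}, we find the same kernel for \(\pi(h)\).  Hence
  \(\pi(a)T\pi(b)^*=\pi(h)\).

  \emph{The range is full.}  Let
  \(e(g)\defeq\Delta(g)^{-1/2}\,c\cdot g(c)\) be the cut-off projection.  The
  same substitution gives \(\pi(e)=VV^*\) for the equivariant isometry
  \[
  V\colon E\to L^2(G,E),
  \qquad
  (V\eta)(x)\defeq\Delta(x)^{-1/2}\,x^{-1}(c)\,\eta.
  \]
  Since \(E\cong L^2(G,E)\) by~\eqref{eq:Fell}, the projection \(\pi(e)\) is
  equivalent to~\(1\) in \(\Alm(\hat E)\).
\end{proof}

\section{Passage to the Dirac morphism}
\label{sec:main}

It remains to transport Proposition~\ref{pro:proper} along
\(d\in\KK^G(A,\C)\).  Recall that \(D=B\otimes\Comp_G\).  For a separable
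\(G\)-algebra~\(C\), let
\begin{align*}
  F_1(C)&\defeq\Ktop_{*+1}\bigl(G,\qq(D)\otimes C\bigr),\\
  F_2(C)&\defeq\Ktop_{*+1}\bigl(G,\qq(D\otimes C)\bigr),\\
  F_3(C)&\defeq\KK^G_*(\C,D\otimes C\otimes\ADir).
\end{align*}
By~\ref{K:universal}, \(F_1\) and~\(F_3\) are functors on~\(\KK^G\).
For~\(F_2\) this needs an argument, since multiplier algebras are not
functorial.

\begin{lemma}
  \label{lem:functor}
  We can make \(F_2\) a functor on~\(\KK^G\) in such a way that
  \(m_*\colon F_1(C)\to F_2(C)\) and
  \(\psi_{D\otimes C,\ADir}\colon F_2(C)\to F_3(C)\) are natural.
\end{lemma}

\begin{proof}
  Define \(\qbar[C]\) and \(\qq[C]\) like \(\qbar(D\otimes C)\) and
  \(\qq(D\otimes C)\), but using functions with values in
  \(\Multc(D)\otimes C\).  These algebras are functorial in~\(C\).  They
  preserve split extensions because, for an ideal \(I\subseteq C\), the ideals
  \(\Multc(D)\otimes I\) and \(D\otimes C\) intersect in \(D\otimes I\).

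  The canonical map \(\qq[C]\to\qq(D\otimes C)\) is the identity on the ideal
  coming from functions with values in \(D\otimes C\).  On the quotients by this
  ideal, it is
  \[
  (\Multc(D)\otimes C)/(D\otimes C)\to\Multc(D\otimes C)/(D\otimes C).
  \]
  Both numerators have vanishing \(\Ktop\), by the Eilenberg swindle given by
  infinite repeats on~\(\ell^2\N\).  The long exact sequences now yield
  \(\Ktop_{*+1}(G,\qq[C])\cong F_2(C)\).  This makes \(F_2\) a split exact
  functor.

  A corner embedding \(C_1\to C_2\) as in~\ref{K:universal} identifies
  \(\qq(D\otimes C_1)\) with \(p\,\qq(D\otimes C_2)\,p\) for an invariant
  projection \(p\in\Mult(D\otimes C_2)\).  By~\eqref{eq:Fell}, \(p\) is the
  range of an invariant isometry.  So this corner is full, and \(F_2\) is
  stable.

  The map~\(m\) factors naturally through \(\qq[C]\).  By the naturality
  of~\(\delta\), we may compute \(\psi_{D\otimes C,\ADir}\) from the extension
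  with middle term \((\qbar[C]\otimes\ADir)\cross G\), which is functorial
  in~\(C\).  Hence both maps are natural for equivariant homomorphisms.  Now
  apply~\ref{K:universal}.
\end{proof}

\begin{theorem}[Emerson and Meyer~\cite{EM:Coassembly}]
  \label{the:main}
  Suppose that \(G\) is almost totally disconnected and that \(\EG\) is
  \(G\)-compact.  For each separable \(G\)-\(C^*\)-algebra~\(B\), the
  square~\eqref{eq:main} commutes, and both \(\phi\) and
  \[
  \Psi\colon\Ktop_{*+1}\bigl(G,\bvr_G(\abs G,B)\bigr)\to\KK^G_*(\C,B\otimes\ADir)
  \]
  are isomorphisms.  For \(B=\C\), this gives a canonical isomorphism
  \(\Ktop_{*+1}\bigl(G,\bvr_G(\abs G)\bigr)\cong\KK^G_*(\C,\ADir)\).
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:square} and~\ref{K:Green-Julg}, only the bijectivity
  of~\(\Psi\) remains.  The algebra \(E\defeq D\otimes A\) is separable, proper
  and \(G\)-stable.  Since \(A=\overline{C_0(X)\cdot A}\), the map
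  \(m\colon\qq(D)\otimes A\to\qq(E)\) takes values in \(\jj(E)\).
  Lemma~\ref{lem:functor} gives a commuting diagram
  \[
  \xymatrix@C=2.8em{
    F_1(A) \ar[r]^-{\alpha} \ar[d]^{d_*} &
    \Ktop_{*+1}\bigl(G,\jj(E)\bigr) \ar[r]^-{\beta} &
    F_2(A) \ar[r]^{\psi} \ar[d]^{d_*} &
    F_3(A) \ar[d]^{d_*} \\
    F_1(\C) \ar@{=}[rr] & &
    F_2(\C) \ar[r]^{\Psi} &
    F_3(\C),
  }
  \]
  where \(\psi=\psi_{E,\ADir}\).  The map \(\psi\beta\) is bijective by
  Proposition~\ref{pro:proper}.  The class~\(\sigma\) of
  Corollary~\ref{cor:retract} induces right inverses~\(\sigma_*\) of the two
  outer vertical maps.  By~\eqref{eq:psi_m},
  \(\psi\beta\alpha=\psi_{D,A\otimes\ADir}\).  So the naturality of
  \(\psi_{D,C}\) in~\(C\) gives \(\psi\beta\alpha\sigma_*=\sigma_*\Psi\).  Put
  \[
  \Theta\defeq d_*\,\beta\,(\psi\beta)^{-1}\sigma_*\colon F_3(\C)\to F_2(\C).
  \]
  Then
  \begin{align*}
    \Psi\Theta&=d_*\,\psi\beta\,(\psi\beta)^{-1}\sigma_*=d_*\sigma_*=1,\\
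    \Theta\Psi&=d_*\,\beta\,(\psi\beta)^{-1}\psi\beta\alpha\sigma_*
    =d_*\,\beta\alpha\,\sigma_*=d_*\sigma_*=1.\qedhere
  \end{align*}
\end{proof}

The inverse~\(\Theta\) can be described on cycles.  Push a class in
\(\KK^G_*(\C,B\otimes\ADir)\) forward along
\((1_A\otimes\Dirac)\circ\sigma\), and represent the result by
\(T\in\Alm(E)\).  By~\eqref{eq:h} with \(a=b=e\), the operator \(VTV^*\) is the
image under~\(\pi\) of the cut-off orbit of~\(T\),
\[
h(g)(x)=\Delta(g)^{-1/2}\,c\cdot g(c)\cdot x(T).
\]
This defines a class in
\(\K_{*+1}(\jj(E)\cross G)\cong\Ktop_{*+1}\bigl(G,\jj(E)\bigr)\), to which we
apply \(d_*\beta\).

We used that \(G\) is almost totally disconnected only in Lemma~\ref{lem:KS}.
So Theorem~\ref{the:main} holds for every second countable locally compact
group with \(G\)-compact \(\EG\) that satisfies the conclusion of that lemma.
If \(\EG\) is a Riemannian manifold with an isometric action, then Kasparov's
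Poincar\'e duality \cite[\S4]{Kasparov:Novikov} allows us to take
\(A=C_0(T^*\EG)\) with the Dolbeault class.  This covers almost connected
groups.

\end{document}
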